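\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
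\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pairs of commuting $p$-nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variety of pairs of commuting $n\times n$ matrices with $X^p=Y^p=0$ in characteristic $p$. It parametrizes the $n$-dimensional representations of $\ZZ/p\times\ZZ/p$, and its dimension is the Krull dimension of the cohomology of the second Frobenius kernel of $\GL_n$. We compute this dimension exactly, for every $n$ and every prime $p>700$. It equals $n^2$ minus the least value of the quadratic form of type $A_p$ on the integer vectors with coordinate sum $n$. For $n\ge\binom{p+2}3$ we also show that the components of maximal dimension consist of modules of Loewy length at most $p$. The main ingredient is a layer-by-layer count of lattices, which controls the Jordan blocks of size exactly $p$. For the odd primes below $700$ we prove that the formula is a lower bound, and equality remains open in general.
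\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the dimension of the variety of modules over $k[x,y]/(x^p,y^p)$. Section~\ref{ss:context} describes the problem and its history, Section~\ref{ss:formula} gives the answer, and Section~\ref{ss:strategy} outlines the argument.

\subsection{The restricted nilpotent commuting variety}\label{ss:context}
Let $k$ be an algebraically closed field of characteristic $p>0$, and put
\[
\cC_n=\{(X,Y)\in\End(k^n)^2:\ XY=YX,\ X^p=Y^p=0\}.
\]
The map $(X,Y)\mapsto(1+X,1+Y)$ identifies $\cC_n$ with the variety of $n$-dimensional representations of $\ZZ/p\times\ZZ/p$. Suslin, Friedlander and Bendel proved that $\cC_n$ is homeomorphic to the maximal spectrum of $H^{\mathrm{ev}}(\GL_{n(2)},k)$, where $\GL_{n(2)}$ is the second Frobenius kernel \cite[Lem.~1.7]{SFB1}, \cite[Thm.~5.2]{SFB2}. So $\dim\cC_n$ measures the rate of growth of this cohomology ring. The closest earlier results are these.
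\begin{itemize}[leftmargin=2em]
\item For $n\le p$, the variety $\cC_n$ consists of all commuting nilpotent pairs. It is irreducible of dimension $n^2-1$, by Baranovsky \cite{Bar}, Basili \cite{Bas} and Premet \cite{Pre}.
\item For $p=2$, Levy \cite{Levy} found all components. Each has dimension $\lfloor 3n^2/4\rfloor$. He also showed that equidimensionality can fail for odd $p$.
\item For $r\ge7$, $n\ge4$ and $p\ne2,3$, Levy, Ngo and \v Sivic \cite{LNS} computed the dimension of the variety of commuting nilpotent $r$-tuples, and with it the Krull dimension for the $r$-th Frobenius kernel. There the largest components come from commutative subalgebras of maximal dimension.
\end{itemize}
For odd $p$ the group $\ZZ/p\times\ZZ/p$ has wild representation type, and we know of no earlier formula for $\dim\cC_n$, valid for all $n$, at any odd prime.

\subsection{One quadratic form}\label{ss:formula}
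The answer is a minimum of the quadratic form of type $A_p$. Put
\begin{equation}\label{eq:c}
\begin{gathered}
Q(h)=\sum_{i=1}^{p}h_i^2-\sum_{i=1}^{p-1}h_ih_{i+1},\qquad K=\binom{p+2}{3},\\
c_p(n)=\min\{Q(h):\ h\in\ZZ_{\ge0}^p,\ h_1+\dots+h_p=n\}.
\end{gathered}
\end{equation}

\begin{mainthm}[Proposition~\ref{prop:lower} and Section~\ref{sec:numerics}]\label{thmA}
Let $p>700$. For every $n\ge1$,
\[
\dim\cC_n=n^2-c_p(n).
\]
The inequality $\dim\cC_n\ge n^2-c_p(n)$ holds for all primes, and it is an equality for all $p\ge5$ when $c_p(n)\le p^2/18$.
\end{mainthm}

Some properties of the formula help to place it.
\begin{itemize}[leftmargin=2em]
\item One has $c_p(n)=1$ for $1\le n\le p$, and $c_2(n)=\lceil n^2/4\rceil$. So it agrees with the two cases known before.
\item One has $n^2/K\le c_p(n)$, and $c_p(n)<n^2/K+p/7$ for $p>700$ (Lemma~\ref{lem:c}). The error is bounded independently of $n$.
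\item If $K$ divides $n$, the minimum is attained at $h_i=i(p+1-i)\,n/K$. For $p>700$ we then get
\[
\dim\cC_n=\Big(1-\frac{6}{p(p+1)(p+2)}\Big)n^2 .
\]
\end{itemize}

The algebra $k[x,y]/(x^p,y^p)$ has Loewy length $2p-1$. The largest families of modules use only half of it.

\begin{mainthm}[Section~\ref{sec:consequences}]\label{thmB}
Let $p>700$ and $n\ge K$. Every module in a component of $\cC_n$ of maximal dimension is annihilated by $(x,y)^p$.
\end{mainthm}

\begin{maincor}[Section~\ref{sec:consequences}]\label{corC}
Let $p>700$ and $n\ge1$.
\begin{enumerate}[label=(\alph*)]
\item The ring $H^{\mathrm{ev}}(\GL_{n(2)},k)$ has Krull dimension $n^2-c_p(n)$.
\item As $q\to\infty$ through powers of $p$, the number of homomorphisms $\ZZ/p\times\ZZ/p\to\GL_n(\mathbb F_q)$ has order of magnitude $q^{\,n^2-c_p(n)}$.
\item The variety of $n$-dimensional $\mathbb C[x,y]/(x^p,y^p)$-modules has dimension $n^2-c_p(n)$.
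\end{enumerate}
\end{maincor}

\subsection{How the dimension is computed}\label{ss:strategy}
\subsubsection{The lower bound}
Two commuting matrices that both shift a flag with $p$ steps define a point of $\cC_n$. If the steps have dimensions $h_1,\dots,h_p$, such pairs form a family of dimension at least $n^2-Q(h)$.

\subsubsection{The upper bound}
Let $Z$ be a component of $\cC_n$, and call $\df Z=n^2-\dim Z$ its \emph{defect}. Suppose that at a general point $X$ has $m_i$ Jordan blocks of size $i$. As in \cite{Pre,Levy,LNS}, the action of $\GL_2$ on pairs shows that no power of $X+tY$ has larger rank than the same power of $X$. If $p$ were invertible, the terms of order $t$ and $t^2$ in these conditions would give
\[
\df Z\ \ge\ Q_X:=\sum_im_i^2+\sum_im_im_{i+1}\ \ge\ c_p(n).
\]
The equations attached to the blocks of size $p$ have coefficients divisible by $p$, and they disappear. The matrix $Y$ can then induce a nonzero nilpotent operator $U$ on the multiplicity space of these blocks; see \cite[Rem.~3.1]{Pre} and \cite[\S2.1]{LNS}. The work lies in showing that components with $U\ne0$ are never larger than the others.

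\smallskip\noindent\emph{Lattices.}
We view $Y$ as a matrix over $k[[x]]$. The rank conditions provide a lattice $\Lambda$ with $Y\Lambda\subseteq x\Lambda$. Such a lattice is described by a flag of leading terms and by the tails of its generators. In each degree the condition on $Y$ and on the tails is an inhomogeneous linear equation. After restricting to the longest blocks, the numbers of equations and of tail coefficients cancel in all but the first two degrees, and a problem about flags remains (Section~\ref{sec:lattices}).

\smallskip\noindent\emph{The equation $Y^p=0$.}
The lattice count alone falls slightly short of $c_p(n)$. The missing amount comes from one coefficient of $Y^p$, namely $\sum_iT^iUT^{p-1-i}$, where $T$ is the coefficient of $x$ in $Y$. We estimate the codimension of its zero set by comparing the Jordan form of a block triangular matrix with that of its $p$-th power (Section~\ref{sec:power}).

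\smallskip\noindent\emph{Rounding.}
The resulting estimate, Theorem~\ref{thm:estimate}, holds for all $p\ge5$. We compare it with $c_p(n)$ by moving a vector in the root lattice $A_p$. Only this comparison uses $p>700$.

\subsection{Organization}
Section~\ref{sec:prelim} contains the dimension estimates and the facts about $c_p(n)$ that we need. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:jordan} states the main estimate, whose proof occupies Sections~\ref{sec:jordan}--\ref{sec:power}. Theorem~\ref{thmA} is deduced in Section~\ref{sec:numerics}, and Theorem~\ref{thmB} and Corollary~\ref{corC} in Section~\ref{sec:consequences}. Section~\ref{sec:questions} lists what is left open.

\subsection{Conventions}
The dimension of a constructible set is the largest dimension of a component, and its codimension is the difference from the ambient dimension.

A \emph{flag} $G$ on a vector space $W$ is a decreasing chain of subspaces $(G^c)_{c\in\ZZ}$, equal to $W$ for $c\ll0$ and to $0$ for $c\gg0$. Its \emph{type} is the function $c\mapsto\dim G^c$, and its \emph{steps} are the nonzero quotients $G^c/G^{c+1}$. We write $\fp_G$ for the endomorphisms preserving every $G^c$, and $\fn_G$ for those mapping every $G^c$ into $G^{c+1}$. The variety $\Fl(G)$ of flags of the same type has dimension $\dim\fn_G$. Codimensions of sets of flags are taken in this variety. Any two flags admit a common adapted basis.

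\section{Preliminaries}\label{sec:prelim}

This section has three independent parts. The first justifies setting variables equal to zero, the second bounds intersections of conjugacy classes with linear spaces, and the third expresses $c_p(n)$ through the root lattice.

\subsection{Linear sections of cones}

\begin{lemma}\label{lem:cone}
Let $\cW$ be a non-empty closed subset of a vector space $W$, stable under a linear action of $k^\times$ with positive weights. For a linear surjection $f:W\to W'$,
\[
\codim_W\cW\ \ge\ \codim_{W'}f(\cW)+\codim_{\ker f}(\cW\cap\ker f).
\]
In particular, passing to a linear section does not increase the codimension.
\end{lemma}
\begin{proof}
Every component contains $0$. Apply the theorem on fibre dimension at that point.
\end{proof}

\subsection{Conjugacy classes}
Part (a) below is Lusztig's inequality \cite[Prop.~1.2]{Lus84}. It is stated there for groups, and adding a scalar matrix gives the form used here. Part (c) is a case of a result of Kostant and Rallis \cite{KR}.

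\begin{lemma}\label{lem:classes}
Let $\cO\subseteq\End W$ be a conjugacy class and $G$ a flag on $W$.
\begin{enumerate}[label=(\alph*)]
\item For a conjugacy class $\cO'$ of $\fp_G/\fn_G$, the elements of $\cO\cap\fp_G$ with image in $\cO'$ form a set of dimension at most $\frac12(\dim\cO+\dim\cO')$.
\item For $\xi\in\cO$, the set $\{H\in\Fl(G):\xi\in\fn_H\}$ is empty or has codimension at least $\frac12\dim\cO$.
\item If $W=W_1\oplus W_2$ and $\fs=\Hom(W_1,W_2)\oplus\Hom(W_2,W_1)$, then $\dim(\cO\cap\fs)\le\frac12\dim\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b), count the pairs $(\xi',H)$ with $\xi'\in\cO\cap\fn_H$ in two ways, and use (a) with $\cO'=\{0\}$. For (c), let $\mathfrak k=\End W_1\oplus\End W_2$. The tangent space of $\cO\cap\fs$ at $\eta$ lies in $[\eta,\mathfrak k]$. The maps $\operatorname{ad}\eta:\mathfrak k\to\fs$ and $\operatorname{ad}\eta:\fs\to\mathfrak k$ are adjoint up to sign for the trace form. Their ranks are therefore equal, and they add up to $\dim\cO$.
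\end{proof}

\subsection{The root lattice}
Let $\eps_0,\dots,\eps_p$ be the standard basis of $\RR^{p+1}$, and put
\[
\one=\sum_i\eps_i,\qquad\rho=\sum_i\Big(\frac p2-i\Big)\eps_i,\qquad A_p=\{\lambda\in\ZZ^{p+1}:\langle\one,\lambda\rangle=0\}.
\]
We have $\langle\one,\rho\rangle=0$ and $|\rho|^2=K/2$. Orthogonal projection to the plane of $\one$ and $\rho$ gives
\begin{equation}\label{eq:CS}
\frac{\langle\rho,\lambda\rangle^2}{K}\le\frac{|\lambda|^2}2-\frac{\langle\one,\lambda\rangle^2}{2(p+1)}\qquad(\lambda\in\RR^{p+1}).
\end{equation}

\begin{lemma}\label{lem:c}
For $n\ge0$ we have $c_p(n)=\min\{\frac12|\lambda|^2:\lambda\in A_p,\ \langle\rho,\lambda\rangle=n\}$. Moreover
\[
\frac{n^2}K\le c_p(n)\le\frac{n^2}K+\frac{p+5+4\ln p}8 .
\]
In particular $c_p(n)<n^2/K+p/7$ for $p>700$.
\end{lemma}
\begin{proof}
The formula $h_i=\lambda_0+\dots+\lambda_{i-1}$ identifies $A_p$ with $\ZZ^p$, and gives $Q(h)=\frac12|\lambda|^2$ and $\sum h_i=\langle\rho,\lambda\rangle$. Replacing every $h_i$ by $|h_i|$ does not increase $Q$. Neither does subtracting $1$ from the leftmost maximal entry of a nonzero nonnegative vector. So allowing negative entries in \eqref{eq:c} does not change the minimum. The lower bound is now \eqref{eq:CS}.

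Write $\lambda=(2n/K)\rho+\delta$, so that
\begin{equation}\label{eq:pyth}
\tfrac12|\lambda|^2=n^2/K+\tfrac12|\delta|^2 .
\end{equation}
Here $\delta$ runs over a translate, inside $\{\one,\rho\}^\perp$, of the lattice with basis $v_i=\eps_{i-1}-2\eps_i+\eps_{i+1}$, $1\le i\le p-1$. The vectors $v_1,\dots,v_i$ span the orthogonal complement in $\ZZ^{i+2}$ of the primitive lattice spanned by $(1,\dots,1)$ and $(0,1,\dots,i+1)$. The two lattices have the same Gram determinant, namely $(i+1)(i+2)^2(i+3)/12$. So the $i$-th Gram--Schmidt vector has squared length
\[
\frac{(i+2)(i+3)}{i(i+1)}=1+\frac6i-\frac2{i+1}.
\]
These numbers add up to at most $p+5+4\ln p$. Following Babai \cite{Bab}, subtract multiples of $v_{p-1},\dots,v_1$ in turn to bring all Gram--Schmidt coordinates of $\delta$ into $[-\frac12,\frac12]$. This gives the upper bound.
\end{proof}

\section{The lower bound}\label{sec:lower}

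The large families come from flags with $p$ steps. The construction works in every characteristic.

\begin{proposition}\label{prop:lower}
Over any algebraically closed field, the commuting pairs of $n\times n$ matrices with $X^p=Y^p=0$ form a variety of dimension at least $n^2-c_p(n)$.
\end{proposition}
\begin{proof}
Let $h$ attain the minimum in \eqref{eq:c}. Take a flag $k^n=G^1\supseteq\dots\supseteq G^{p+1}=0$ with $\dim G^i/G^{i+1}=h_i$. Every element of $\fn_G$ has $p$-th power zero. By Richardson's theorem \cite{Ric}, the conjugacy class of a general $X\in\fn_G$ has dimension $2\dim\fn_G=n^2-\sum h_i^2$.

For $Y\in\fn_G$ the commutator $[X,Y]$ maps each $G^i$ into $G^{i+2}$. Such maps form a subspace of codimension $\sum h_ih_{i+1}$ in $\fn_G$. So the centralizer of $X$ in $\fn_G$ has dimension at least $\sum h_ih_{i+1}$. The conjugates of the resulting pairs form a set of dimension at least $n^2-Q(h)$.
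\end{proof}

\section{The generic Jordan type and the main estimate}\label{sec:jordan}

From now on $p\ge5$ and $Z$ is an irreducible component of $\cC_n$. We attach numerical invariants to $Z$, state a lower bound for $\df Z$ in terms of them, and reduce its proof to a problem about the longest Jordan blocks.

\subsection{The invariants}
Fix the first matrix $X$ of a general point of $Z$, and write
\[
k^n=\bigoplus_{i=1}^pV_i\otimes k[x]/(x^i),\qquad m_i=\dim V_i,\qquad m=m_p,
\]
with $X$ acting as $x$. Give $x^jV_i$ the degree $2j-i$. This grades the centralizer $\fz$ of $X$ in nonnegative degrees. Let $\fz_+$ be the part of positive degree. The part of degree $d$ of $Y\in\fz$ is recorded by linear maps $Y_d:V_i\to V_{i'}$, the coefficients of $x^{(d+i'-i)/2}$. These are defined, and can be chosen freely, for
\[
d\equiv i-i'\pmod 2,\qquad|i-i'|\le d\le i+i'-2.
\]

Let $U=Y_0|_{V_p}$ at the chosen general point. It is nilpotent. Its Jordan type is constant on a dense open subset of $Z$, since $\rk U^j=\rk X^{p-1}Y^j$. Put
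\[
r_j=\dim(\ker U^j/\ker U^{j-1}),\quad R=\rk U=m-r_1,\quad R'=\rk U^2=R-r_2,\quad D=\sum_{i<j}r_ir_j .
\]
The conjugacy class of $U$ in $\End V_p$ has dimension $2D$. Finally, put
\begin{equation}\label{eq:E}
\theta=\frac1{2p}+\frac1{3p^2},\qquad
E(a,b)=(a+b-1)\max\Big\{1,\ \min\Big(\frac a2,\ \frac b2,\ \theta(a+b)+\frac16\Big)\Big\}
\end{equation}
for integers $a,b\ge1$, and $E(a,b)=0$ otherwise.

\begin{theorem}[main estimate]\label{thm:estimate}
Let $\Gamma=Q_X-D+Rm_{p-2}$.
\begin{enumerate}[label=(\alph*)]
\item $\df Z\ge\Gamma+R'm_{p-3}+(R-2r_2)m_{p-4}$.
\item Suppose $R\ge1$. There are integers $\kappa,\mu\ge0$ with $R'\le2\kappa\le R$, and with $R+\mu\le m/2$ if $\mu>0$, such that
\begin{align*}
\df Z\ge\Gamma&+\max(\kappa,R')\,m_{p-3}+\max\{0,\ \mu(m_{p-2}-m+2R+2\mu)\}\\
&+\max\{R,\ E(R-\kappa,\ m-R-\mu-\kappa)\}.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Equations of order one and two}
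The connected group $\GL_2$ acts on $\cC_n$ by linear substitutions, because $(aX+bY)^p=a^pX^p+b^pY^p$. So it preserves $Z$, and every $Y$ with $(X,Y)\in Z$ satisfies
\begin{equation}\label{eq:rank}
\rk(X+tY)^i\le\rk X^i\qquad(t\in k,\ i\ge1).
\end{equation}
Consequently the kernel of $(X+tY)^i$ on $k[[t]]^n$ is a direct summand of rank $\dim\ker X^i$. It therefore maps onto $\ker X^i$ at $t=0$.

Let $A_i:V_{i+1}\to V_i$ and $B_i:V_i\to V_{i+1}$ be the components of $Y_1$, with $A_0=B_0=0$. The first equation below is the one used in \cite[\S2.1]{LNS}.

\begin{lemma}\label{lem:low}
If $Y\in\fz$ satisfies \eqref{eq:rank}, then for $1\le i\le p-1$,
\[
Y_0|_{V_i}=0,\qquad\binom{i+1}2A_iB_i=\binom i2B_{i-1}A_{i-1}.
\]
\end{lemma}
\begin{proof}
Extend $v\in V_i$ to an element $v+tv_1+t^2v_2+\cdots$ of the kernel of $(X+tY)^i$. Then
\[
X^iv_1+iX^{i-1}Yv=0,\qquad X^iv_2+iX^{i-1}Yv_1+\tbinom i2X^{i-2}Y^2v=0 .
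\]
The image of $X^i$ has no component in $x^{i-1}V_i$. That component of the first equation reads $iY_0v=0$. The components in $x^iV_{i'}$ show that the $V_{i'}$-coordinate of $v_1$ is $-iB_iv$ for $i'=i+1$, and zero for $i'>i+1$. The $x^{i-1}V_i$-component of the second equation is therefore
\[
-i^2A_iB_iv+\tbinom i2(A_iB_i+B_{i-1}A_{i-1})v=0 .\qedhere
\]
\end{proof}

\subsection{Reduction to the longest blocks}
Let $I$ be $\{p-3,\dots,p\}$ or $\{p-4,\dots,p\}$, and let $M$ be the sum of the blocks with sizes in $I$. Put $\fe=\Hom(V_p,V_{p-1})\oplus\Hom(V_{p-1},V_p)$. Let $\fz_I\subseteq\fz_+$ consist of the endomorphisms of $M$ with $Y_1\in\fe$, extended by zero. Define
\[
\cY_I=\{Y\in U+\fz_I:\ Y^p=0,\ \rk(X+tY)|_M\le\rk X|_M\text{ for all }t\}.
\]

\begin{proposition}\label{prop:reduce}
With the codimension taken in $U+\fz_I$,
\[
\df Z\ge Q_X-2D-m\,m_{p-1}+\codim\cY_I .
\]
\end{proposition}
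\begin{proof}
Let $\cY\subseteq U+\fz_+$ be defined by $Y^p=0$ and \eqref{eq:rank}. Fibre a dense open subset of $Z$ over the class of $X$, and then over the class of $U$. By Lemma~\ref{lem:low},
\[
\df Z\ge\sum_im_i^2-2D+\codim\cY .
\]
The grading defines an action of $k^\times$ that scales $X$, preserves $\cY$ and contracts it to $U$.

Apply Lemma~\ref{lem:cone} to the projection $Y\mapsto(A_i,B_i)_{1\le i\le p-2}$. In $k$ we have $\binom p2=0$, and $\binom{i+1}2\ne0$ for $1\le i\le p-2$. After rescaling the $A_i$, the equations of Lemma~\ref{lem:low} are the preprojective relations of type $A_{p-1}$. Their solutions form the union of the conormal bundles to the finitely many orbits of quiver representations \cite{Lus91}. This union has codimension $\sum_{i\le p-2}m_im_{i+1}$. The fibre over $0$ is again a cone, and its section by $U+\fz_I$ lies in $\cY_I$.
\end{proof}

\section{Lattices and their tails}\label{sec:lattices}

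Here we bound $\cY_I$ by counting pairs made of a matrix and a lattice. The outcome is Proposition~\ref{prop:count}, which involves only flags on a finite-dimensional space. It already gives Theorem~\ref{thm:estimate}(a).

\subsection{The stable lattice}
Let $V^+$ be the sum of the $V_i$ with $i\in I$ odd, let $V^-=V_{p-1}\oplus V_{p-3}$, and put $V=V^+\oplus V^-$. Let $\fg_d$ be the space of even endomorphisms of $V$ if $d$ is even, and of odd endomorphisms if $d$ is odd. Introduce a symbol $\varpi$ with $\varpi^2=x$. Inside $\varpi V^+((x))\oplus V^-((x))$ consider the $k[[x]]$-lattices
\[
\Lambda_0=\bigoplus_{i\in I}\varpi^{-i}V_i[[x]],\qquad\Lambda_1=\bigoplus_{i\in I}\varpi^{i}V_i[[x]],\qquad\Lambda_0/\Lambda_1=M .
\]
Put $\fs=\Hom(V_p,V_{p-4})\oplus\Hom(V_{p-4},V_p)$ if $p-4\in I$, and $\fs=0$ otherwise. Let $\fs^\perp$ be its orthogonal complement in $\fg_0$ for the trace form. Consider the affine space
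\[
L=\Big\{U+\sum_{d=1}^{2p-1}\varpi^dY_d:\ Y_1\in\fe,\ Y_2\in\fs^\perp,\ Y_d\in\fg_d\text{ for }d\ge3\Big\}.
\]
Since the sizes in $I$ differ by at most $4$, the elements of $L$ preserve $\Lambda_0$ and $\Lambda_1$. The induced map $L\to U+\fz_I$ is an affine surjection. We replace $\cY_I$ by its inverse image in $L$, which has the same codimension.

The next construction is a form of the generic kernel of Carlson, Friedlander and Suslin \cite{CFS}.

\begin{lemma}\label{lem:lattice}
For $Y\in\cY_I$ there is a lattice $\Lambda$ with $x^{-1}\Lambda_1\subseteq\Lambda\subseteq\Lambda_0$ and $Y\Lambda\subseteq x\Lambda$.
\end{lemma}
\begin{proof}
Let $M'\subseteq M$ be spanned by the coefficients of all series $\sum t^jv_j\in M[[t]]$ killed by $X+tY$. It is stable under $X$. It contains $\ker X|_M$, by the remark after \eqref{eq:rank}. The relations $Yv_j=-Xv_{j+1}$ give $YM'\subseteq XM'$. Let $\Lambda$ be the inverse image of $M'$ in $\Lambda_0$. Then $\Lambda_1\subseteq x\Lambda$ and $Y\Lambda\subseteq x\Lambda+\Lambda_1$.
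\end{proof}

For a lattice $\Lambda$, let $F^a$ be the space of $v$ such that $\Lambda$ contains $\varpi^{-1-a}v$ plus terms of higher order. The $F^a$ with $a$ even form a flag on $V^+$, and those with $a$ odd form a flag on $V^-$. For the lattices of Lemma~\ref{lem:lattice},
\begin{equation}\label{eq:range}
F^a=V^\pm\quad(a\le1-p),\qquad F^a=0\quad(a\ge p).
\end{equation}
Let $\widetilde\cY$ be the variety of pairs $(Y,\Lambda)$ such that $Y\in L$, $Y^p=0$ on $M$, $Y\Lambda\subseteq x\Lambda$, and $\Lambda$ satisfies \eqref{eq:range}. Then $\dim\cY_I\le\dim\widetilde\cY$. There are finitely many types of $F$, and we treat them one at a time.

\subsection{One linear equation in each degree}
We solve the condition $Y\Lambda\subseteq x\Lambda$ degree by degree, in the manner of Goresky, Kottwitz and MacPherson \cite{GKM}.

Split $F$ by a grading $V=\bigoplus_aV(a)$, so that $F^a=V(a)\oplus V(a+2)\oplus\cdots$. Write $\fg(\ge w)$ and $\fg(\le w)$ for the parts of $\fg_w$ of weight at least $w$ and at most $w$. Put $\nu_d=\dim\fg(\le-d)$. Thus $\nu_2$ is the dimension of the variety of all $F$ of the given type, and $\nu_d=0$ for $d\ge2p-1$.

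Let $\Lambda_F=\bigoplus_a\varpi^{-1-a}V(a)[[x]]$. By reduction to echelon form, each lattice with leading terms $F$ is $g\Lambda_F$ for a unique
\[
g=1+\sum_{d\ge1}\varpi^d\gamma_d,\qquad\gamma_d\in\fg(\le-d-2).
\]
We call the $\gamma_d$ the \emph{tails}. Together they have $\sum_{d\ge3}\nu_d$ coordinates.

The condition $Y\Lambda\subseteq x\Lambda$ says that the coefficient of $\varpi^d$ in $g^{-1}Yg$ lies in $\fg(\ge2-d)$ for all $d$. Write $H^c=F^{2c}$ for the flag on $V^+$. In degree $0$ the condition is $U\in\fn_H$. The other conditions are
\begin{align}
Y_1+[U,\gamma_1]&\in\fg(\ge1),\label{eq:d1}\\
Y_2+[U,\gamma_2]+(\text{terms in }Y_1,\gamma_1)&\in\fg(\ge0),\label{eq:d2}\\
Y_d+(\text{terms in }Y_1,\dots,Y_{d-1}\text{ and the tails})&\in\fg(\ge2-d)\qquad(d\ge3).\label{eq:d3}
\end{align}
Let $\sigma_1$ be the rank of \eqref{eq:d1} as a linear system in $(Y_1,\gamma_1)$, and $\sigma_2$ the rank of \eqref{eq:d2} as a system in $(Y_2,\gamma_2)$. Condition \eqref{eq:d3} consists of $\nu_d$ independent equations on $Y_d$. These cancel the coordinates of the tails in the count. So for fixed $F$,
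\begin{equation}\label{eq:fixedF}
\dim\{(Y,\Lambda):\ Y\in L,\ Y\Lambda\subseteq x\Lambda\}\le\dim L-\sigma_1-\sigma_2 .
\end{equation}

For a flag $H$ on $V^+$ with $U\in\fn_H$, let $H'$ be its intersection with $V_p$ and $H''$ its projection to $V_p$. Put
\begin{equation}\label{eq:kappa}
\kappa(H)=\min_c\ \max\{\dim UH^c,\ R-\dim(H^c\cap\im U)\}.
\end{equation}

\begin{lemma}\label{lem:sigma}
Suppose $U\in\fn_H$. Then $R'\le2\kappa(H)\le R$, and
\[
\sigma_1\ge m\,m_{p-1}+\max(\kappa(H),R')\,m_{p-3},\qquad
\sigma_2=\nu_2-\dim\{\eta\in\fs\cap\fn_H:[U,\eta]=0\}.
\]
\end{lemma}
\begin{proof}
For every $c$,
\begin{equation}\label{eq:Rprime}
R'=\dim U(\im U)\le\dim UH^c+R-\dim(H^c\cap\im U),
\end{equation}
so $R'\le2\kappa(H)$. If $R\ge1$, take the least $c$ with $\dim UH^c\le R/2$. Then $H^c\cap\im U$ contains $UH^{c-1}$, whose dimension exceeds $R/2$. Hence $2\kappa(H)\le R$.

Since $U$ raises weights by at least $2$, the number $\sigma_1$ is the rank of the map $\fe+[U,\fg_1]\to\fg_1/\fg(\ge1)$. The source is stable under scaling $V_{p-1}$, and rank can only drop in a limit. We may thus assume that the flag on $V^-$ has an adapted basis consisting of vectors of $V_{p-1}$ and $V_{p-3}$.

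The map then splits over these basis vectors. A vector of weight $2c-1$ contributes $(V^+/H^c)\oplus(H^c)^*$ to the target. If it lies in $V_{p-1}$, the image of $\fe$ there has dimension $m-\dim H'^c+\dim H''^c\ge m$. If it lies in $V_{p-3}$, the image of $[U,\fg_1]$ has dimension equal to the right side of \eqref{eq:Rprime}. This is at least $\max(\kappa(H),R')$.

Similarly, $\sigma_2$ is the rank of $\fs^\perp+[U,\fg_0]\to\fg_0/\fg(\ge0)$. The trace form identifies the dual of the cokernel with the stated space of $\eta$.
\end{proof}

\subsection{The count}
For a flag $G$ on $V_p$ with $U\in\fn_G$, put
\[
e(G)=\codim_{\fp_G}\Big\{T\in\fp_G:\ \sum_{i=0}^{p-1}T^iUT^{p-1-i}=0\Big\}.
\]
Call a flag $H$ on $V^+$ \emph{admissible} if $U\in\fn_H$ and $H$ satisfies the bounds \eqref{eq:range}. An admissible flag has at most $p$ steps, and so do $H'$ and $H''$.

\begin{proposition}\label{prop:count}
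\begin{enumerate}[label=(\alph*)]
\item Let $p-4\in I$. For some type of flags on $V^+$, with flag variety $\Fl$,
\begin{align*}
\codim\cY_I\ge m\,m_{p-1}&+R'm_{p-3}+\dim\Fl\\
&-\dim\{(H,\eta)\in\Fl\times\fs:\ U,\eta\in\fn_H,\ [U,\eta]=0\}.
\end{align*}
\item Let $p-4\notin I$. Partition the admissible flags into finitely many locally closed sets on which the type, $\kappa(H)$, $e(H')$ and $e(H'')$ are constant. For one of these sets $\cS$, and $H\in\cS$,
\[
\codim\cY_I\ge m\,m_{p-1}+\max(\kappa(H),R')\,m_{p-3}+\codim\cS+\max\{e(H'),e(H'')\}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from \eqref{eq:fixedF} and Lemma~\ref{lem:sigma} on letting $F$ vary. The choice of the flag on $V^-$ cancels its share of $\nu_2$.

For (b), we have $\fs=0$ and $\sigma_2=\nu_2$. It suffices to show that the equation $Y^p=0$ lowers the bound \eqref{eq:fixedF} by $e(G)$, for $G=H'$ and for $G=H''$. Consider the map $(Y,\Lambda)\mapsto(Y_1,\Lambda)$ on the part of $\widetilde\cY$ with $F$ of a fixed type. Without the equation $Y^p=0$, all its non-empty fibres are affine spaces of the same dimension
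\[
f=\dim L-\dim\fe-\sum_{d\ge2}\nu_d .
\]

Two actions of $k^\times$ are compatible with this map. One scales $\varpi$, and the other scales $V_{p-2}$. The local dimension of the fibres is invariant and upper semicontinuous, so it can only grow in a limit. Under the first action $(Y,\Lambda)$ tends to $(U,\Lambda_F)$. The second action fixes $U$. In its two directions it takes $H$ to the direct sum of a flag on $V_{p-2}$ with $H'$, or with $H''$.

At the limit point belonging to $G$, the affine space of dimension $f$ contains $U+x\fp_G$. On this subspace $Y^p=0$ means $(U+xT)^p\equiv0\pmod{x^p}$. The coefficient of $x^{p-1}$ is $\sum_iT^iUT^{p-1-i}$. So the local dimension of the fibre at the limit point is at most $f-e(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}(a)]
We bound the pairs $(H,\eta)$ in Proposition~\ref{prop:count}(a). Write $V_p=W_1\oplus W_2$, where $W_1$ is the sum of the Jordan blocks of $U$ of size one and $W_2$ is the sum of the other $r_2$ blocks. Decompose $\eta=\eta_1+\eta_2$ accordingly.

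The condition $[U,\eta]=0$ means $U\eta=\eta U=0$. It confines $\eta_2$ to a space of dimension $2r_2m_{p-4}$. Grade each block of $W_2$ symmetrically, with $U$ of degree $2$. The corresponding action of $k^\times$ scales $U$, fixes $\eta_1$ and contracts $\eta_2$ to zero. Since $\Fl$ is projective,
\[
\dim\{H:U,\eta\in\fn_H\}\le\dim\{H:U,\eta_1\in\fn_H\}\le\dim\{H:U+\eta_1\in\fn_H\},
\]
and $\eta_1$ is nilpotent if the first set is non-empty.

Let $\cO_1$ be the class of $\eta_1$ in $\End(W_1\oplus V_{p-4})$. The class of $U$ in $\End V^+$ has dimension $2D+2R(m_{p-2}+m_{p-4})$. The class of $U+\eta_1$ is larger by at least $\dim\cO_1$. Indeed, $U+\eta_1$ is a direct sum, and replacing a zero summand by $\eta_1$ does not enlarge the spaces of homomorphisms between different summands. By Lemma~\ref{lem:classes}(b),(c), the pairs $(H,\eta)$ with $\eta_1\in\cO_1$ form a set of dimension at most
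\[
2r_2m_{p-4}+\tfrac12\dim\cO_1+\dim\Fl-D-R(m_{p-2}+m_{p-4})-\tfrac12\dim\cO_1 .
\]
There are finitely many classes $\cO_1$. Now combine Propositions~\ref{prop:reduce} and~\ref{prop:count}(a).
\end{proof}

\section{The $p$-th power equation}\label{sec:power}

It remains to bound $\codim\cS+\max\{e(H'),e(H'')\}$. We first treat a model case in which $U$ ranges over a full rectangular block. We then find such a block for a general flag on $V_p$. Finally we show that if this block is small for both $H'$ and $H''$, then $\cS$ has extra codimension.

\subsection{A rectangular block}

\begin{proposition}\label{prop:rectangle}
Let $W_1,W_2$ have dimensions $a,b\ge1$ and carry flags $G_1,G_2$ with at most $p$ steps in total. In $\fp_{G_1}\times\fp_{G_2}\times\Hom(W_1,W_2)$, the equation
\[
\sum_{i=0}^{p-1}T_2^iBT_1^{p-1-i}=0
\]
defines a set of codimension at least $E(a,b)$.
\end{proposition}
\begin{proof}
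Put $N=a+b$. Identify $(T_1,T_2,B)$ with $P=\left(\begin{smallmatrix}T_1&0\\B&T_2\end{smallmatrix}\right)$, an element of the parabolic algebra $\fp$ of the concatenated flag. The equation says that $P^p=S$, where $S=T_1^p\oplus T_2^p$. Let $\bar P$ be the image of $P$ in the Levi quotient of $\fp$.

\emph{Step 1. Stratification.} Fix the Jordan forms of $P,T_1,T_2,\bar P$, leaving only their $\ell$ distinct eigenvalues free. This gives finitely many strata. For an eigenvalue $\alpha$, let $n_\alpha$ be its multiplicity in $P$. Let $z_\alpha$ be its contribution to the dimension of the centralizer of $P$, and $\bar z_\alpha$ its contribution to the dimension of the centralizer of $\bar P$ in the Levi quotient. For $\gamma=(\alpha,j)$ with $j\ge1$, let $a_\gamma$ and $b_\gamma$ be the dimensions of
\[
\ker(S-\alpha^p)^j/\ker(S-\alpha^p)^{j-1}
\]
on $W_1$ and on $W_2$. Put $n_\gamma=a_\gamma+b_\gamma$, and discard the $\gamma$ with $n_\gamma=0$.

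Fix the eigenvalues for the moment. The map $(P,\xi)\mapsto(1+\xi)P(1-\xi)$, with $\xi\in\Hom(W_1,W_2)$, preserves $T_1,T_2,\bar P$ and the class of $P$. If two pairs have the same image, then taking $p$-th powers gives $[\xi-\xi',S]=0$. So its fibres have dimension at most $\sum a_\gamma b_\gamma$. Lemma~\ref{lem:classes}(a) bounds its image. After freeing the eigenvalues, the stratum has codimension at least
\begin{equation}\label{eq:stratum}
\chi+\sum_\alpha\Big(\frac{z_\alpha+\bar z_\alpha}2-1\Big),\qquad\chi=ab-\sum_\gamma a_\gamma b_\gamma .
\end{equation}

\emph{Step 2. One eigenvalue.} Both $z_\alpha$ and $\bar z_\alpha$ are at least $n_\alpha$. Since $(P-\alpha)^p=S-\alpha^p$, each $n_{\alpha,j}$ is a sum of $p$ consecutive column lengths of the Jordan type of $P$ at $\alpha$. Hence $z_\alpha\ge\frac1p\sum_jn_{\alpha,j}^2$. The block diagonal matrix $\bar P$ is a limit of conjugates of $P$ and has at most $p$ blocks, so $\bar z_\alpha\ge z_\alpha/p$ by Cauchy--Schwarz. Put $w=\sum_jn_{\alpha,j}(n_{\alpha,j}-1)$. We claim
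\begin{equation}\label{eq:oneeig}
\frac{z_\alpha+\bar z_\alpha}2-1\ge\theta w+\frac{n_\alpha-1}6 .
\end{equation}
The left side is at least $n_\alpha-1$, which suffices if $\theta w\le\frac56(n_\alpha-1)$. Otherwise $\theta n_\alpha>\frac56$, because $w\le n_\alpha(n_\alpha-1)$. The left side is then at least
\[
\frac{z_\alpha}2+\frac{z_\alpha}{3p}+\frac{n_\alpha}6-1\ge\theta(w+n_\alpha)+\frac{n_\alpha}6-1,
\]
and \eqref{eq:oneeig} follows again.

\emph{Step 3. Summation.} Divide the vertices of the complete bipartite graph with sides $a$ and $b$ into parts indexed by $\gamma$, with $a_\gamma$ and $b_\gamma$ vertices on the two sides. Then $\chi$ counts the edges between different parts. If there are $t\ge\ell$ parts, connectedness gives $\chi\ge t-1$. So \eqref{eq:stratum} is at least $N-1$.

Let $\pi$ be the proportion of pairs of vertices that lie in different parts. Thus
\[
\sum_\gamma n_\gamma(N-n_\gamma)=\pi N(N-1),\qquad\sum_\gamma n_\gamma(n_\gamma-1)=(1-\pi)N(N-1).
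\]
The first sum is at least $(t-1)N$, so $N-\ell\ge(1-\pi)(N-1)$. The nonzero Laplacian eigenvalues of the graph are among $a,b,N$. Hence at least $\min(a,b)\,j(N-j)/N$ edges leave any set of $j$ vertices, and $\chi\ge\pi(N-1)\min(a,b)/2$. By \eqref{eq:oneeig}, the number \eqref{eq:stratum} is at least
\[
(N-1)\Big(\pi\,\frac{\min(a,b)}2+(1-\pi)\Big(\theta N+\frac16\Big)\Big).
\]
The two bounds together give $E(a,b)$.
\end{proof}

\subsection{Flags on $V_p$}
Let $\Phi$ be the flag formed by the kernels of the powers of $U$ on $V_p$. Then $U\in\fn_\Phi$ and $\dim\fn_\Phi=D$. Following Steinberg \cite{Ste}, we sort flags by their position relative to $\Phi$.

\begin{lemma}\label{lem:average}
Let $\mathcal T$ be a non-empty constructible set of flags $G$ on $V_p$ with $U\in\fn_G$ and at most $p$ steps. Suppose that the type, the position relative to $\Phi$ and the number $e=e(G)$ are constant on $\mathcal T$. Then $\codim\mathcal T+e\ge D+R$. Moreover
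\[
\codim\mathcal T+e\ge D+E(a,b)
\]
whenever $a\le R-\dim UG^c$ and $b\le\dim(G^c\cap\ker U)$ for some $c$.
\end{lemma}
\begin{proof}
Fix $G\in\mathcal T$, and put
\[
\fu=\fn_\Phi\cap\fn_G,\qquad\cW=\Big\{(U_1,T)\in\fu\times\fp_G:\ \sum_iT^iU_1T^{p-1-i}=0\Big\}.
\]
Consider all conjugates of the triples $(U,G_1,T)$ such that $G_1\in\mathcal T$, $T\in\fp_{G_1}$ and $\sum_iT^iUT^{p-1-i}=0$. They form a set of dimension at least $2D+\dim\mathcal T+\dim\fp_G-e$. Send a triple to the pair formed by the kernel flag of its first entry and by its second entry. This maps the set to the orbit of $(\Phi,G)$, of dimension $D+\dim\Fl(G)-\dim\fu$. The fibre over $(\Phi,G)$ lies in $\cW$. Therefore
\[
\codim\mathcal T+e\ge D+\codim\cW .
\]

We bound $\codim\cW$ by two linear sections, using Lemma~\ref{lem:cone}. Choose a basis adapted to $\Phi$ and $G$, so that $\fu$ is spanned by matrix units.

Since $U\in\fu$ has rank $R$, there are $R$ of these units in distinct rows and distinct columns. Viewed as edges between basis vectors they form a forest, because $\fu$ is nilpotent. Take $U_1=(u_{ij})$ in their span and $T$ diagonal with entries $t_i$. The equations become $(t_i-t_j)^{p-1}u_{ij}=0$, one for each edge. They define a set of codimension $R$.

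For the second bound we may assume $a,b\ge1$. There are $R-\dim UG^c$ basis vectors outside $G^c+\ker U$. Let $W_1$ be spanned by $a$ of them, and let $W_2$ be spanned by $b$ basis vectors in $G^c\cap\ker U$. Then $\Hom(W_1,W_2)\subseteq\fu$. Take $U_1$ in this subspace and $T=T_1\oplus T_2\oplus0$, and apply Proposition~\ref{prop:rectangle}.
\end{proof}

\subsection{Flags on $V_p\oplus V_{p-2}$}
We can now finish the proof of the main estimate.

\begin{proof}[Proof of Theorem~\ref{thm:estimate}(b)]
Choose the partition in Proposition~\ref{prop:count}(b) so fine that two more kinds of data are constant on each set. The first is the types of $H'$ and $H''$. The second is their positions relative to the flags of kernels and of images of the powers of $U$. Let $\cS$ be the set given by that proposition. Put $\kappa=\kappa(H)$, and let $c$ attain the minimum in \eqref{eq:kappa}. Define
\[
\mu'=\dim H'^c-R,\qquad\mu''=m-R-\dim H''^c,\qquad\mu=\max\{0,\min(\mu',\mu'')\}.
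\]
Passing to dual spaces, the transpose of $U$ and the annihilator flags exchanges the roles of $H'$ and $H''$. It exchanges $\mu'$ with $\mu''$, and also the two terms in \eqref{eq:kappa}. It preserves $\codim\cS$ and $\max\{e(H'),e(H'')\}$. In bounding the sum of these two numbers we may therefore assume $\mu''\le\mu'$. In particular $\mu''\le\mu$.

\emph{Step 1. The base.} Let $\mathcal T=\{H'':H\in\cS\}$. We have $\dim UH''^c=\dim UH^c\le\kappa$. Hence $\dim(H''^c\cap\ker U)\ge m-R-\mu-\kappa$, and Lemma~\ref{lem:average} gives
\begin{equation}\label{eq:base}
\codim\mathcal T+e(H'')\ge D+\max\{R,\ E(R-\kappa,m-R-\mu-\kappa)\}.
\end{equation}

\emph{Step 2. The fibres.} Fix $H''$ and the flag $H\cap V_{p-2}$. Choose a basis of $V_{p-2}$ adapted to the latter, and let the $j$-th vector lie in $H^{l_j}\setminus H^{l_j+1}$. Then $H$ is obtained from the direct sum of the two flags by the graph of a map $V_p\to V_{p-2}$. It is determined by, and determines, the restrictions $\phi_j\in(H''^{\,l_j+1})^*$ of the coordinates of this map.

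The condition $U\in\fn_H$ says that each $\phi_j$ vanishes on $UH''^{\,l_j}$. So $\phi_j$ ranges over a space of dimension $\dim H''^{\,l_j+1}-\dim UH''^{\,l_j}$. On the other hand,
\[
\dim\Fl(H)=\dim\Fl(H'')+\dim\Fl(H\cap V_{p-2})+\sum_j\big(m-\dim H''^{\,l_j}+\dim H''^{\,l_j+1}\big).
\]
Subtracting, we find
\begin{equation}\label{eq:fibre}
\codim\cS\ge\codim\mathcal T+\sum_j\big(m-\dim(H''^{\,l_j}\cap\ker U)\big)+\tau,
\end{equation}
where $\tau\ge0$ is the least codimension of a fibre of $\cS$ in the space of the $\phi_j$. Every term of the sum is at least $R$.

\emph{Step 3. The gain when $\mu>0$.} Put $g=\dim H''^c-\dim H'^c$. Then
\[
0\le g=m-2R-\mu'-\mu''\le m-2R-2\mu,
\]
so $R+\mu\le m/2$. Let $t$ be the number of $j$ with $l_j<c$. Each of the other $m_{p-2}-t$ terms in \eqref{eq:fibre} is at least $m-\dim H''^c\ge R+\mu$.

The space $H'^c$ is the common kernel on $H''^c$ of the $t$ forms $\phi_j$ with $l_j<c$. So these forms have rank $g\le t$ there. Choose a subspace of $H''^c$ of dimension $\dim H''^c-R=g+\mu'$ that meets $\im U$ trivially. The conditions of Step 2 leave the restrictions of the $t$ forms to this subspace arbitrary. On $\cS$ they have rank at most $g$, so $\tau\ge\mu'(t-g)$. The total gain in \eqref{eq:fibre} is therefore at least
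\[
\mu(m_{p-2}-t)+\mu(t-g)\ge\mu(m_{p-2}-m+2R+2\mu).
\]

Insert these bounds and \eqref{eq:base} into Proposition~\ref{prop:count}(b), and apply Proposition~\ref{prop:reduce}. The inequalities $R'\le2\kappa\le R$ are in Lemma~\ref{lem:sigma}.
\end{proof}

\section{From the estimate to the formula}\label{sec:numerics}

No geometry is left. We encode the Jordan type of $X$ as a vector of $A_p$, and modify this vector to compare Theorem~\ref{thm:estimate} with $c_p(n)$. If there are few blocks of size $p$, we stay inside the lattice. If there are many, we use real vectors and gain enough to pay for the rounding error of Lemma~\ref{lem:c}.

\subsection{The vector of a Jordan type}
For $1\le i\le p$ put $\beta_i=\eps_u-\eps_{u+i}$, where $u=\lceil(p-i)/2\rceil$. Then $\langle\rho,\beta_i\rangle=i$. Also $\langle\beta_i,\beta_j\rangle$ equals $2$, $1$ or $0$ according as $|i-j|$ is $0$, $1$ or larger. So $\lambda=\sum m_i\beta_i\in A_p$ satisfies
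\begin{equation}\label{eq:lambda}
\langle\rho,\lambda\rangle=n,\qquad\tfrac12|\lambda|^2=Q_X .
\end{equation}
Its outer coordinates are
\[
\lambda_0=m,\quad\lambda_1=m_{p-1}+m_{p-2},\quad\lambda_{p-1}=-m_{p-2}-m_{p-3},\quad\lambda_p=-m-m_{p-1}.
\]
For real $s,y$ put
\[
\lambda(s,y)=\lambda-y(\eps_0+\eps_{p-1})+(s-y)(\eps_1+\eps_p).
\]
Then $\langle\one,\lambda(s,y)\rangle=2(s-2y)$ and $\langle\rho,\lambda(s,y)\rangle=n-s$, and
\begin{equation}\label{eq:move}
\tfrac12|\lambda(s,y)|^2=Q_X+sm_{p-2}+ym_{p-3}-s(m-s)-2y(s-y).
\end{equation}
Apply \eqref{eq:CS} to $\lambda(s,y)+(2s/p)\eps_0$. Its right side exceeds \eqref{eq:move} by $\frac2ps(m-s)+\frac6psy-\frac8{p+1}y^2$. Hence
\begin{equation}\label{eq:real}
\frac{n^2}K\le Q_X+sm_{p-2}+ym_{p-3}-\Big(1-\frac2p\Big)s(m-s)-\Big(2-\frac6p\Big)y(s-y).
\end{equation}

We shall also use $D=R(m-R)+D'$, where $D'=\sum_{2\le i<j}r_ir_j$. Since $2D'\le R^2-r_2^2$,
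\begin{equation}\label{eq:Dprime}
D'-2y(R-y)\le\tfrac12\big((R-2y)^2-r_2^2\big).
\end{equation}

\subsection{Few blocks of size $p$}

\begin{proposition}\label{prop:few}
Let $p\ge5$. If $R=0$ or $2m+R\le p$, then $\df Z\ge c_p(n)$.
\end{proposition}
\begin{proof}
If $R=0$, then $\df Z\ge Q_X\ge c_p(n)$ by Theorem~\ref{thm:estimate}(a), \eqref{eq:lambda} and Lemma~\ref{lem:c}.

Let $R\ge1$ and $y=\min(R',\lfloor R/2\rfloor)$. Then $0\le R-2y\le r_2$. By \eqref{eq:move}, \eqref{eq:Dprime} and Theorem~\ref{thm:estimate}(b), the integer vector $v=\lambda(R,y)$ satisfies
\[
\tfrac12|v|^2+R\le\df Z .
\]
We modify $v$ in $R$ steps. Each raises $\langle\rho,v\rangle$ by $1$, and raises $\frac12|v|^2$ by at most $1$.

In each of the first $R-2y$ steps we subtract $\eps_i+\eps_{p+1-i}$ for some $1\le i\le p$. Averaged over $i$, the change of $\frac12|v|^2$ is
\[
1+\frac1p+\frac2p\big(v_0-\langle\one,v\rangle\big).
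\]
This is less than $2$, because $v_0=m-y\le p/2$ and $\langle\one,v\rangle\ge2$. The changes are integers, so one of them is at most $1$. After these steps $v\in A_p$.

In each of the last $2y$ steps we add $\eps_{i-1}-\eps_i$ for some $i$ with $v_{i-1}\le v_i$. The change is $1+v_{i-1}-v_i\le1$. Such an $i$ exists. Indeed, a strictly decreasing vector of $A_p$ has $v_0\ge p/2$, whereas before each step $v_0<m+y\le p/2$.

The final vector lies in $A_p$ and has $\langle\rho,v\rangle=n$. Lemma~\ref{lem:c} completes the proof.
\end{proof}

\subsection{Many blocks of size $p$}

\begin{proposition}\label{prop:many}
Let $p>700$. If $R\ge1$ and $2m+R>p$, then $\df Z\ge n^2/K+p/7>c_p(n)$.
\end{proposition}
\begin{proof}
Take $\kappa,\mu$ from Theorem~\ref{thm:estimate}(b), and put
\[
a=R-\kappa,\qquad b=m-R-\mu-\kappa,\qquad N=a+b,\qquad\Delta=\frac{n^2}K-\df Z+E(a,b).
\]
We must show that $E(a,b)\ge\Delta+p/7$. Combine Theorem~\ref{thm:estimate}(b) with \eqref{eq:real}. For $s\in\{R,R+\mu\}$ and $0\le y\le\max(\kappa,R')$, this gives
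\begin{equation}\label{eq:Delta}
\Delta\le D'-(s-R)^2+\frac2ps(m-s)-\Big(2-\frac6p\Big)y(s-y).
\end{equation}
Take $y=\min(R',R/2)$. Then $D'\le2y(s-y)$ by \eqref{eq:Dprime}, and $y(s-y)\le s^2/4$. The two values of $s$ give
\begin{equation}\label{eq:Delta2}
\Delta\le\frac2pRm,\qquad\Delta\le\frac2p(R+\mu)m-\mu^2 .
\end{equation}

\emph{Case 1: $R\le m/7$, or $\kappa\le R/8$.} We first prove
\begin{equation}\label{eq:three}
N\ge m/2,\qquad\min(a,b)\ge R/2,\qquad\Delta\le\theta N^2 .
\end{equation}
If $\mu>0$, then $N\ge m-R-\mu\ge m/2$. If $\mu=0$, then $N=m-2\kappa\ge3m/4$. Also $a\ge R/2$ in all cases.

Suppose $R\le m/7$. Then $b\ge m/2-R\ge R$. Since $N^2\ge m^2-2m(R+\mu)$, the second bound in \eqref{eq:Delta2} gives
\[
\Delta-\theta N^2\le\frac{3m(R+\mu)}p-\frac{m^2}{2p}-\mu^2\le\frac{m^2}p\Big(\frac37-\frac12+\frac9{4p}\Big)<0 .
\]

Suppose instead that $R>m/7$ and $\kappa\le R/8$. Then $R'\le R/4$. The number $m-R-\mu$ is at least $m/2\ge R$ if $\mu>0$, and it equals $r_1\ge r_2\ge3R/4$ if $\mu=0$. So $b\ge R/2$. Use \eqref{eq:Delta} with $s=R+\mu$ and $y=\max(\kappa,R')\le R/4$. As $D'\le RR'\le sy$, we obtain
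\[
\Delta\le\frac{m^2}{2p}-\mu^2-\frac25\kappa R .
\]
On the other hand,
\[
\theta N^2\ge\theta m^2-2\theta m(\mu+2\kappa)\ge(\theta-\theta^2)m^2-\mu^2-28\theta\kappa R .
\]
Since $\theta^2\le1/(3p^2)$ and $28\theta\le2/5$, this proves \eqref{eq:three}.

Now $3m>p$, so $N>p/6$. If $N\le p$, then
\[
E(a,b)\ge N-1\ge\theta N^2+p/7,
\]
as one checks at $N=p/6$ and at $N=p$, using concavity. If $N>p$, then by \eqref{eq:E} and \eqref{eq:three} the number $E(a,b)$ is at least one of
\begin{gather*}
(N-1)\Big(\theta N+\frac16\Big)\ge\theta N^2+\frac p7,\\
(N-1)\max\Big(1,\frac R4\Big)\ge\frac{N-1}2+\frac{R(N-1)}8\ge\frac p7+\frac2pRm .
\end{gather*}
In each event \eqref{eq:three} or \eqref{eq:Delta2} gives $E(a,b)\ge\Delta+p/7$.

\emph{Case 2: $R>m/7$ and $\kappa>R/8$.} We claim that
\begin{equation}\label{eq:case2}
\frac{n^2}K-\df Z\le\frac{12}{5p}Rm-\frac7{100}R^2 .
\end{equation}
This suffices. Indeed $m<7R$ and $15R>p$, so the right side is at most
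\[
-\Big(\frac7{100}-\frac{84}{5p}\Big)\frac{p^2}{225},
\]
which is at most $-p/7$ for $p\ge700$.

Suppose first that $r_2\ge2R/5$. Take $s=R$ and $y=\min\{\max(\kappa,R'),R/2\}$. By \eqref{eq:Delta} and \eqref{eq:Dprime},
\[
\frac{n^2}K-\df Z\le\Delta\le\frac2pRm+\frac12\big((R-2y)^2-r_2^2\big).
\]
If $y=R/2$, the last term is at most $-\frac2{25}R^2$. Otherwise $r_2\ge R-y$ and $R/8\le y\le R/2$, so it is at most $-y(R-\frac32y)\le-\frac1{10}R^2$. This gives \eqref{eq:case2}.

Suppose now that $r_2<2R/5$, so that $R'>3R/5$ and $R-2r_2>R/5$. Put
\[
\delta=\frac{2R}5\beta_{p-2}+\frac R5\eps_2-u\beta_p,\qquad u=\frac R2-\frac{6R}{5p}.
\]
Then $\langle\rho,\delta\rangle=0$ and $\frac12|\delta|^2\le\frac{43}{100}R^2$, and
\[
\langle\lambda,\delta\rangle=-2um-\Big(u-\frac{2R}5\Big)m_{p-1}+\frac{4R}5m_{p-2}+\frac{3R}5m_{p-3}+\frac R5m_{p-4}.
\]
By \eqref{eq:CS}, $n^2/K\le\frac12|\lambda+\delta|^2$. Subtract the bound of Theorem~\ref{thm:estimate}(a), and use $D\le Rm-R^2/2$. This gives
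\[
\frac{n^2}K-\df Z\le Rm-\frac{R^2}2-2um+\frac{43}{100}R^2,
\]
which is \eqref{eq:case2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The lower bound for $\dim\cC_n$ is Proposition~\ref{prop:lower}. For $p>700$, Propositions~\ref{prop:few} and~\ref{prop:many} give $\df Z\ge c_p(n)$ for every component.

Let $p\ge5$ and $c_p(n)\le p^2/18$. A component not covered by Proposition~\ref{prop:few} has $R\ge1$ and $m>p/3$. Theorem~\ref{thm:estimate}(b) then gives $\df Z\ge Q_X-D\ge m^2/2>p^2/18$.
\end{proof}

\section{Consequences of the formula}\label{sec:consequences}

The strict inequality in Proposition~\ref{prop:many} restricts the largest components. The corollary only requires reading $\dim\cC_n$ in three ways.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\df Z=c_p(n)$, and suppose that $R\ge1$. By Proposition~\ref{prop:many}, $2m\le p-1$. Put $z=np/K\ge p$. For the vector $\lambda$ of \eqref{eq:lambda}, the vector $\delta$ in \eqref{eq:pyth} has $\delta_0=m-z$. So Theorem~\ref{thm:estimate}(b) gives
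\[
\df Z\ge Q_X-\frac{m^2}2\ge\frac{n^2}K+\frac{z(z-2m)}2\ge\frac{n^2}K+\frac p2>c_p(n),
\]
a contradiction.

Thus $U=0$, which means that $X^{p-1}Y=0$ on $Z$. By $\GL_2$-invariance, $(X+tY)^{p-1}Y=0$ for all $t$. The coefficients $\binom{p-1}i$ are nonzero in $k$, so $X^iY^{p-i}=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Part (a) follows from Theorem~\ref{thmA} and the homeomorphism of \cite{SFB1,SFB2} recalled in Section~\ref{ss:context}.

In (b) we count the $\mathbb F_q$-points of $\cC_n$. There are $O(q^{\dim\cC_n})$ of them. For large $q$ the general element $X$ in Proposition~\ref{prop:lower} can be taken over $\mathbb F_q$, and that construction gives a lower bound of the same order.

For (c), the equations of $\cC_n$ are homogeneous and defined over $\ZZ$. By semicontinuity of fibre dimension along the zero section, the dimension over $\mathbb C$ is at most the dimension in characteristic $p$. Proposition~\ref{prop:lower} gives the opposite inequality.
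\end{proof}

\section{Questions and further directions}\label{sec:questions}

Three problems are left unanswered by these methods.

\begin{question}[small primes]
Is $\dim\cC_n=n^2-c_p(n)$ for all $n$ when $3\le p<700$? We have not optimized the constant. Reaching the smallest primes seems to need a stronger form of Lemma~\ref{lem:average}, whose second bound uses only one rectangular block of $\fu$.
\end{question}

\begin{question}[the largest components]
For $n\ge K$, does every component of maximal dimension arise from a minimizer in \eqref{eq:c}, by the construction of Proposition~\ref{prop:lower}? Counting these components would give the leading constant in Corollary~\ref{corC}(b).
\end{question}

\begin{question}[other groups]
What is the Krull dimension of the cohomology of the second Frobenius kernel of a symplectic or orthogonal group, when $p$ is smaller than the Coxeter number?
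\end{question}

\end{document}
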